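\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\ua}{\underline{A}}
\newcommand{\ub}{\underline{B}}
\newcommand{\ue}{\underline{E}}
\newcommand{\us}{\underline{S}}
\newcommand{\ut}{\underline{T}}
\newcommand{\uua}{\underline{\underline{A}}}
\newcommand{\uub}{\underline{\underline{B}}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PAut}{\Sigma\mathrm{PAut}}
\newcommand{\POut}{\Sigma\mathrm{POut}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{teoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
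\newtheorem{ej}[teo]{Example}

\title{A short proof of the contractibility of the McCullough-Miller complex of a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ardaiz Galé and Martínez Pérez associated to each right-angled Artin group a McCullough-Miller complex, on which the pure symmetric outer automorphisms act with free abelian stabilizers. Their main theorem says that this complex is contractible. We give a short proof which does not use peak reduction. It rests on a height with finitely many integer coordinates which, for a parity reason, is changed by every non-inner partial conjugation.
\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\G$ determines a right-angled Artin group (RAAG) $A_\G$, with a generator for each vertex and a relation $[v,w]=1$ for each edge. An automorphism of $A_\G$ is {\sl pure symmetric} if it preserves the conjugacy class of every vertex. We write $\PAut(A_\G)$ for the group of these automorphisms and $\POut(A_\G)$ for its image in $\mathrm{Out}(A_\G)$.

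When $A_\G$ is free, McCullough and Miller \cite{MM} found a contractible complex on which $\POut(A_\G)$ acts with free abelian stabilizers. Ardaiz Galé and Martínez Pérez \cite{AM} defined such a complex $\MM_\G$ for every graph. In this paper we give a short proof of their main result, \cite[Theorem B]{AM}.

\begin{teoA}
For every finite simplicial graph $\G$, the McCullough-Miller complex $\MM_\G$ is contractible.
\end{teoA}

The computations of cohomological dimension and $\ell^2$-cohomology in \cite{AM} depend on this theorem, and the complex has since been applied to cohomology \cite{Ard} and to $\Sigma$-invariants \cite{AEM}. Different contractible complexes, on which the action is proper, are due to Corrigan \cite{Cor} and Abgrall \cite{Abg}.

As in \cite{MM} and \cite{AM}, we assemble the complex from the stars of its nuclear vertices, in order of increasing height. The height in \cite{AM} is the sum of the cyclic lengths of the products of two distinct generators, and much of the work there goes into handling moves that leave this sum unchanged. We keep the same lengths but compare them lexicographically. A non-inner partial conjugation always changes one of them by twice an odd number (Lemma \ref{lem:parity}), so it never preserves the height. A convexity argument (Lemma \ref{lem:convexity}) then lets us work only with based partitions that have two petals. Up to homotopy, each star is attached along a flag complex of such partitions, and if this complex is not empty, one reduces it to a cone by deleting one vertex at a time.

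In this way we avoid refinements of vertex types, the induction on crossing numbers relative to an auxiliary family of partitions, and the comparison between reductive and strictly reductive posets. We also need neither Day's peak reduction theorem \cite{Day} nor a presentation of $\PAut(A_\G)$. We quote only two classical facts about RAAGs, both also used in \cite{AM}: the normal form for conjugacy classes, and Laurence's generating set, which serves only to show that $\MM_\G$ is connected.

The general scheme is that of Culler and Vogtmann \cite{CV}, in the streamlined form of Charney, Stambaugh and Vogtmann \cite{CSV} and of Vogtmann \cite{Vog}. From these sources we take the use of a lexicographic norm, the elimination of the partitions that cross a maximally reductive one, and the remark that connectivity makes an existence lemma unnecessary. Their norm involves all conjugacy classes, so it takes an argument to see that it is a well-ordering; the parity lemma is what makes finitely many classes enough here. Disjunction comes from \cite{MM}. Lemma \ref{lem:inequality} is a version for RAAGs of a classical inequality from Whitehead's method (see \cite{HL}, \cite{CZ}, \cite[Lemma 3.8]{MM} and \cite[Section 6]{AM}), and for a single partial conjugation Lemma \ref{lem:gaps} is a form of \cite[Lemma 3.16]{Day}.

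Section \ref{sec:complex} recalls the definition of $\MM_\G$. Section \ref{sec:compatibility} contains what we need about partitions and Section \ref{sec:reductivity} what we need about lengths. Theorem A is proved in Section \ref{sec:proof}.

\section{Pure symmetric automorphisms and the McCullough-Miller complex}\label{sec:complex}

We fix $\G$, write $V$ for its vertex set and put $G=\POut(A_\G)$. Sets of vertices are identified with the subgraphs they induce. For $a\in V$ let $\lk(a)$ be the set of neighbors of $a$, and put
$$\st(a)=\lk(a)\cup\{a\},\qquad \G_a=\G-\st(a).$$
A set is {\sl $a$-valid} if it is a union, possibly empty, of connected components of $\G_a$.

\begin{lem}\label{lem:valid}
Let $b\notin\st(a)$ and let $P$ be $a$-valid with $b\notin P$. Then $P\cap\st(b)=\emptyset$. Moreover, $P-Q$ is $a$-valid for every $b$-valid set $Q$.
\end{lem}
\begin{proof}
A vertex of $P$ adjacent to $b$ would lie in the same component of $\G_a$ as $b$, forcing $b\in P$. So each component of $P$ is a connected subset of $\G_b$, and is either contained in $Q$ or disjoint from it.
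\end{proof}

\begin{defi}[Partial conjugations]
For $f:\G_a\to\Z$ constant on components, let $C^a_f$ be the automorphism that fixes $\st(a)$ and sends each $u\in\G_a$ to $a^{f(u)}ua^{-f(u)}$. When $f$ is the indicator function $1_P$ of an $a$-valid set, we get the {\sl partial conjugation} $C^a_P$. We use the same symbols for the images in $G$.
\end{defi}

We have $C^a_fC^a_{f'}=C^a_{f+f'}$, and $C^a_f$ is inner if $f$ is constant. In particular, $(C^a_P)^{-1}=C^a_{\G_a-P}$ in $G$.

\begin{teo}[Laurence \cite{Lau}]\label{teo:Laurence}
Partial conjugations generate $\PAut(A_\G)$.
\end{teo}

The remaining definitions of this section are those of \cite[Section 4]{AM}.

\begin{defi}[Based partitions and crossings]
A {\sl based partition} $\ua_a$ with {\sl operative factor} $a$ is a partition of $\G_a$ into non-empty $a$-valid sets, called {\sl petals}. It is {\sl trivial} if it has at most one petal. We write $\ua_a\leq\ub_a$ if $\ub_a$ refines $\ua_a$. For $b\notin\st(a)$, let $\ua_a[b]$ be the union of the petals of $\ua_a$ that do not contain $b$. Two based partitions $\ua_a$ and $\ub_b$ {\sl cross} if
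$$b\notin\st(a)\quad\text{and}\quad\ua_a[b]\cap\ub_b[a]\neq\emptyset,$$
and otherwise they are {\sl compatible}.
\end{defi}

\begin{defi}[Vertex types]
A {\sl vertex type} is a family $\uua=(\ua_a)_{a\in V}$ of pairwise compatible based partitions. Ordered componentwise, vertex types form the finite {\sl Whitehead poset} $\Wh_\G$, whose least element $\OO$ consists of trivial partitions. We say that $\ua_a$ {\sl carries} $C^a_f$ if $f$ is constant on each petal. Let $H(\uua)\leq G$ be the subgroup generated by the automorphisms carried by the based partitions of $\uua$.
\end{defi}

Note that $H(\OO)=1$, and that $\uua\leq\uub$ implies $H(\uua)\leq H(\uub)$.

\begin{defi}[The complex $\MM_\G$]
For $\alpha\in G$ and $\uua\in\Wh_\G$, let $[\alpha,\uua]$ be the pair $(H(\uua)\alpha,\uua)$. Put $[\alpha,\uua]\leq[\beta,\uub]$ if $\uua\leq\uub$ and $H(\uua)\alpha\subseteq H(\uub)\beta$. The complex $\MM_\G$ is the simplicial realization of this poset. The vertices $[\alpha,\OO]$ are called {\sl nuclear}.
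\end{defi}

In \cite{AM} vertex types are marked by bases $\gamma(V)$, with $\gamma\in\PAut(A_\G)$, and two markings of $\uua$ are identified when they give the same coset $\gamma H(\uua)$. Thus our $[\alpha,\uua]$ is the vertex denoted there by $[\alpha^{-1}(V),\uua]$.

\section{Compatibility and disjunction}\label{sec:compatibility}

\begin{lem}\label{lem:abelian}
The group $H(\uua)$ is abelian.
\end{lem}
\begin{proof}
Let $C^a_f$ and $C^b_{f'}$ be carried by $\ua_a$ and $\ua_b$. If $b\in\st(a)$, both automorphisms fix the commuting elements $a$ and $b$, so they commute. Otherwise we subtract constants, which changes nothing in $G$, to get $f(b)=f'(a)=0$. Then both automorphisms fix $a$ and $b$, and the vertices they move lie in the disjoint sets $\ua_a[b]$ and $\ua_b[a]$ respectively. So again they commute.
\end{proof}

\begin{defi}[Elementary partitions]
A based partition $\us_a$ is {\sl elementary} if it has exactly two petals, $P$ and $\G_a-P$. {\sl Its partial conjugations} are $C^a_P$ and $C^a_{\G_a-P}$, which are inverse to each other in $G$. A vertex type $\uua$ {\sl refines} $\us_a$ if $\us_a\leq\ua_a$.
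\end{defi}

\begin{lem}\label{lem:join}
Let $\Omega$ be a set of elementary partitions. Some vertex type refines all the members of $\Omega$ if and only if they are pairwise compatible. In that case there is a least such vertex type.
\end{lem}
\begin{proof}
If $\us_a\leq\ua_a$, then $\us_a[b]\subseteq\ua_a[b]$ for all $b\notin\st(a)$, so the condition is necessary. Conversely, for each $a$ let $\ua_a$ be the coarsest common refinement of the members $\us_a$ of $\Omega$ with operative factor $a$ (trivial if there are none). Then $\ua_a[b]$ is the union of the sets $\us_a[b]$. Hence the $\ua_a$ are pairwise compatible if the members of $\Omega$ are, and they form the least vertex type required.
\end{proof}

\begin{defi}[Disjunction]\label{def:disjunction}
Let $\us_a$ and $\ut_b$ be elementary partitions that cross. Put $P=\us_a[b]$ and $Q=\ut_b[a]$, and assume $P-Q\neq\emptyset$. The {\sl disjunction} of $\us_a$ from $\ut_b$ is the elementary partition $\us_a''$ with petals $P-Q$ and $\G_a-(P-Q)$. These sets are $a$-valid by Lemma \ref{lem:valid}, and the second one contains $b$.
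\end{defi}

\begin{lem}\label{lem:disjunction}
In the situation of Definition \ref{def:disjunction}:
\begin{itemize}
\item[i)] $\us_a''$ is compatible with $\us_a$ and with $\ut_b$;
\item[ii)] if an elementary partition $\ue_c$ is compatible with $\us_a$ but crosses $\us_a''$, then $\ue_c$ crosses $\ut_b$ and $\ue_c[b]\subsetneq\us_a[b]$.
\end{itemize}
\end{lem}
\begin{proof}
Item i) holds because $\us_a''$ has operative factor $a$ and $\us_a''[b]=P-Q$.

For ii), note first that if $x\notin\st(c)$, then $\ue_c[x]\subseteq\G_x$ by Lemma \ref{lem:valid}. Therefore $\ue_c$ is compatible with a based partition $\ua_x$ if and only if $\{c\}\cup\ue_c[x]$ lies in a single petal of $\ua_x$.

As $\ue_c$ crosses $\us_a''$, we have $a\notin\st(c)$. By this criterion, $N=\{c\}\cup\ue_c[a]$ lies in a single petal of $\us_a$ but not in a single petal of $\us_a''$. So $N\subseteq P$, and $N$ meets both $P\cap Q$ and $P-Q$. By Lemma \ref{lem:valid}, $N$ misses $\st(b)$. Hence $b\notin\st(c)$ and, since $\ue_c$ has only two petals, $\ue_c[b]=\ue_c[a]\subseteq P-\{c\}$. Finally, $N=\{c\}\cup\ue_c[b]$ meets both petals of $\ut_b$, so $\ue_c$ crosses $\ut_b$.
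\end{proof}

\section{Lemmas on reductivity}\label{sec:reductivity}

\subsection{Lengths and gaps}

We say that a letter $x\in V^{\pm1}$ lies in a set of vertices if its underlying vertex does, and we read $\st(x)$ and $f(x)$ in the same way. A word $x\nu x^{-1}$ is {\sl cancelling} if all the letters of $\nu$ lie in $\st(x)$. A cyclic word is {\sl reduced} if it has no cancelling subword. Clearly every conjugacy class is represented by a reduced cyclic word.

\begin{teo}[Servatius \cite{Ser}; see also {\cite[Section 2.2]{CGW}}]
Two reduced cyclic words that represent the same conjugacy class of $A_\G$ differ by a sequence of exchanges of consecutive commuting letters.
\end{teo}

So for $g\in A_\G$ we may define $|g|_a$ as the number of letters $a^{\pm1}$ in a reduced cyclic word for the conjugacy class of $g$. The {\sl cyclic length} of $g$ is $|g|=\sum_{a\in V}|g|_a$.

\begin{defi}[Gaps]
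The letters of a reduced cyclic word $\omega$ that lie in $\G_a$ cut it into segments $u\nu u'$, where $u,u'$ lie in $\G_a$ and $\nu$ is a possibly empty word in $\st(a)$. We call these segments the {\sl $a$-gaps} of $\omega$. The letters $u,u'$ are the {\sl ends} of the gap, and its {\sl exponent} $k$ is the exponent sum of $a$ in $\nu$. If just one letter of $\omega$ lies in $\G_a$, it is both ends of the only gap; if none does, there are no gaps.
\end{defi}

Since $\omega$ is reduced, a gap of exponent $k$ contains exactly $|k|$ letters $a^{\pm1}$.

\begin{lem}\label{lem:gaps}
Let $\omega$ be a reduced cyclic word for $g$. Then $|C^a_f(g)|_c=|g|_c$ for every vertex $c\neq a$, and
\begin{equation}\label{eq:gaps}
|g|-|C^a_f(g)|=\sum_{a\text{-gaps }u\nu u'\text{ of }\omega}\Big(|k|-|k-f(u)+f(u')|\Big).
\end{equation}
\end{lem}
\begin{proof}
If there are no gaps, $C^a_f$ fixes $\omega$. Otherwise, the class of $C^a_f(g)$ is represented by the cyclic word $\omega'$ obtained by changing the exponent of each gap to $k'=k-f(u)+f(u')$. We do this by inserting or deleting letters $a^{\pm1}$ so that exactly $|k'|$ remain, and we leave the gaps with $k'=k$ untouched. It suffices to show that $\omega'$ is reduced.

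Suppose $x\mu x^{-1}$ is a cancelling subword of $\omega'$. We have $x\neq a^{\pm1}$, because no gap contains both $a$ and $a^{-1}$. If $x$ lies in $\lk(a)$, undoing the changes gives a cancelling subword of $\omega$. If $x$ lies in $\G_a$, all the letters of $\mu$ that lie in $\G_a$ belong to the component of $x$. Then the gaps making up $x\mu x^{-1}$ were untouched, and it is a subword of $\omega$. Both cases contradict that $\omega$ is reduced.
\end{proof}

Inverting a gap exchanges its ends and changes the sign of $k$, so it does not change its term in \eqref{eq:gaps}.

\begin{defi}[Height and reductivity]
Write $V=\{a_1,\ldots,a_n\}$ and list the elements of $W_0=\{a_ia_j\mid i<j\}$ in some order. With the lexicographic order, $\Z^{W_0}$ is a totally ordered abelian group. The {\sl height} of $\alpha\in G$ and the {\sl reductivity} of $\varphi\in G$ at $\alpha$ are
$$\|\alpha\|=\big(|\alpha(g)|\big)_{g\in W_0}\in\Z^{W_0},\qquad\red_\alpha(\varphi)=\|\alpha\|-\|\varphi\alpha\|.$$
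\end{defi}

Since $W_0$ is finite and lengths are non-negative, the set of heights is well ordered. An inequality that holds in every coordinate also holds in the lexicographic order.

\subsection{Parity, convexity and disjunction}

In the next three lemmas $\alpha$ is any element of $G$.

\begin{lem}[The Parity Lemma]\label{lem:parity}
If $P$ is a petal of an elementary partition $\us_a$, then $\red_\alpha(C^a_P)\neq0$.
\end{lem}
\begin{proof}
Take $v\in P$ and $w\in\G_a-P$. Either $vw$ or its conjugate $wv$ belongs to $W_0$. As $\alpha$ is pure symmetric, the class of $\alpha(vw)$ is represented by a cyclic word $\omega=v\mu w\mu^{-1}$. Choose $\mu$ as short as possible.

We claim that $\omega$ is reduced. A cancelling subword cannot lie inside $\mu$ or $\mu^{-1}$, so it contains one of the displayed letters $v,w$. As $v\neq w$, one of its ends $x$ is a letter of $\mu$ or $\mu^{-1}$. Read along the subword from $x$ until the first displayed letter. Then $x$ commutes with every letter read, including the displayed one. So $x$ cancels with its mirror image across that letter, which shortens $\mu$. This proves the claim.

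Now apply \eqref{eq:gaps} with $f=1_P$. The gaps in $w\mu^{-1}v$ mirror those in $v\mu w$ and have the same terms. A gap in $v\mu w$ contributes $\pm1$ if exactly one of its ends lies in $P$, and $0$ otherwise. The first case occurs an odd number of times, because $v\in P$ and $w\notin P$. So this coordinate of $\red_\alpha(C^a_P)$ is twice an odd number.
\end{proof}

\begin{lem}[The Convexity Lemma]\label{lem:convexity}
Let $1\neq\varphi\in H(\uua)$. There are partial conjugations $\sigma_1,\ldots,\sigma_r$ of elementary partitions refined by $\uua$, with $r\geq1$ and repetitions allowed, such that
$$\red_\alpha(\varphi)\leq\red_\alpha(\sigma_1)+\cdots+\red_\alpha(\sigma_r).$$
\end{lem}
\begin{proof}
By Lemma \ref{lem:abelian}, $\varphi=\prod_{a\in V}\varphi_a$, where $\varphi_a$ is carried by $\ua_a$ and the factors commute. We may apply $\varphi_a$ first, and by Lemma \ref{lem:gaps} the other factors preserve $|\cdot|_a$. So for every $g\in A_\G$,
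$$|g|_a-|\varphi(g)|_a=|g|_a-|\varphi_a(g)|_a=|g|-|\varphi_a(g)|.$$
Summing over $a$ gives $\red_\alpha(\varphi)=\sum_a\red_\alpha(\varphi_a)$. We may therefore assume that $\varphi=C^a_f$ is carried by $\ua_a$, with $f$ not constant.

For each integer $j$ with $\min f<j\leq\max f$, the set $P_j=\{u\in\G_a\mid f(u)\geq j\}$ is a petal of an elementary partition refined by $\uua$. We show that $\red_\alpha(C^a_f)\leq\sum_j\red_\alpha(C^a_{P_j})$ by comparing the terms of \eqref{eq:gaps} gap by gap. Write $f(u')-f(u)=\epsilon m$ with $\epsilon=\pm1$ and $m\geq0$. Then $1_{P_j}(u')-1_{P_j}(u)$ equals $\epsilon$ for exactly $m$ values of $j$ and vanishes for the others. So the inequality we need is
$$|k|-|k+\epsilon m|\leq m\big(|k|-|k+\epsilon|\big),$$
which holds because the absolute value is convex.
\end{proof}

\begin{ej}
It matters that the sets $P_j$ are nested. Let $A_\G$ be free on $a,b,c$. Each of $C^a_{\{b\}}$ and $C^a_{\{c\}}$ increases the cyclic length of $bc$ by $2$, but their product is inner. So reductivity is not additive on partial conjugations with the same operative factor and disjoint supports, although the Factorization Lemma in the arXiv version of \cite{AM} includes that case. We make no use of such additivity.
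\end{ej}

\begin{lem}[The Disjunction Inequality]\label{lem:inequality}
Let $b\notin\st(a)$, let $P$ be $a$-valid with $b\notin P$, and let $Q$ be $b$-valid with $a\notin Q$. For all $\epsilon,\delta\in\{\pm1\}$,
$$\red_\alpha\big((C^a_{P-Q})^\epsilon\big)+\red_\alpha\big((C^b_{Q-P})^\delta\big)\geq\red_\alpha\big((C^a_P)^\epsilon\big)+\red_\alpha\big((C^b_Q)^\delta\big).$$
\end{lem}
\begin{proof}
We fix a coordinate and compute it with \eqref{eq:gaps} from a reduced cyclic word $\omega$. Put $D=P\cap Q$. Replacing $P$ by $P-Q$ changes the term of an $a$-gap by $\pm1$ if exactly one of its ends lies in $D$, and does not change it otherwise. Moreover:
\begin{itemize}
\item[($*$)] the change is $+1$ if the gap has exponent $0$, one end in $D$ and the other end outside $P$.
\end{itemize}
The same holds for $b$-gaps, with $P$ and $Q$ interchanged.

Each side, left or right, of each letter $d$ of $\omega$ lying in $D$ borders one $a$-gap and one $b$-gap. Let $e_a,e_b\in\{0,\pm1\}$ be the changes in their terms. Every gap whose term changes arises from exactly one such side, so it is enough to show that $e_a+e_b\geq0$ for each side. By symmetry we may assume that it is the right side and that $e_a=-1$.

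Let $d\nu u$ be the $a$-gap. By ($*$), either $\nu$ contains $a^{\pm1}$ or $u$ lies in $P-Q$. By Lemma \ref{lem:valid}, $\{a\}\cup P$ misses $\st(b)$. So in both cases $\nu u$ has a first letter $z$ outside $\st(b)$, and $z$ lies in $\st(a)\cup(P-Q)$. This set misses $Q$, again by Lemma \ref{lem:valid}. The letters between $d$ and $z$ lie in $\st(a)$, so none of them is $b^{\pm1}$. Thus the $b$-gap runs from $d$ to a letter outside $Q$ and has exponent $0$, and ($*$) gives $e_b=+1$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

Choose a well-ordering $\prec$ of the countable group $G$ such that $\|\beta\|<\|\alpha\|$ implies $\beta\prec\alpha$, by ordering the elements of each height according to some enumeration. For $\alpha\in G$ we use the following notation.
\begin{itemize}
\item $\St(\alpha)$ is the subcomplex of $\MM_\G$ spanned by the vertices $[\alpha,\uua]$, $\uua\in\Wh_\G$. It is a copy of $|\Wh_\G|$, hence a cone with apex $[\alpha,\OO]$. These stars cover $\MM_\G$.
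\item $K_{\prec\alpha}$ is the union of the stars $\St(\beta)$ with $\beta\prec\alpha$.
\item An elementary partition is {\sl reductive at $\alpha$} if $\red_\alpha(\sigma)>0$ for one of its two partial conjugations $\sigma$.
\item $R_\alpha$ is the finite flag complex whose vertices are the elementary partitions reductive at $\alpha$ and whose simplices are the pairwise compatible sets of vertices.
\end{itemize}

\begin{prop}\label{prop:nerve}
The intersection $\St(\alpha)\cap K_{\prec\alpha}$ is homotopy equivalent to $R_\alpha$.
\end{prop}
\begin{proof}
A simplex with least vertex $[\alpha,\uua]$ lies in $\St(\beta)$ if and only if $\beta\in H(\uua)\alpha$. If $\uua$ refines a vertex of $R_\alpha$, this coset contains an element of smaller height than $\alpha$. If it does not, then by Lemma \ref{lem:parity} all the partial conjugations of elementary partitions refined by $\uua$ have negative reductivity. By Lemma \ref{lem:convexity}, every element of the coset other than $\alpha$ then has greater height than $\alpha$. So the simplex lies in $K_{\prec\alpha}$ if and only if $\uua$ refines a vertex of $R_\alpha$.

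It follows that $\St(\alpha)\cap K_{\prec\alpha}$ is the union, over the vertices $\us$ of $R_\alpha$, of the subcomplexes spanned by
$$\{[\alpha,\uua]\mid\uua\text{ refines }\us\}.$$
By Lemma \ref{lem:join}, the nerve of this cover is $R_\alpha$ and each non-empty intersection of its members is a cone. The result now follows from the nerve theorem: a finite simplicial complex covered by subcomplexes whose non-empty intersections are all contractible is homotopy equivalent to the nerve of the cover \cite[Theorem 10.6]{Bj}.
\end{proof}

\begin{prop}\label{prop:flag}
The complex $R_\alpha$ is empty or contractible.
\end{prop}
\begin{proof}
Assume that $R_\alpha$ is not empty. The partial conjugations form a finite subset of $G$ closed under inversion. Choose one, $\tau$, with $\red_\alpha(\tau)$ maximal. Then $\red_\alpha(\tau)>0$, so $\tau$ is a partial conjugation of a vertex $\ut_b$ of $R_\alpha$.

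Let $\us_a$ be a vertex of $R_\alpha$ that crosses $\ut_b$, and put $P=\us_a[b]$ and $Q=\ut_b[a]$. There are signs $\epsilon,\delta$ such that $\red_\alpha((C^a_P)^\epsilon)>0$ and $\tau=(C^b_Q)^\delta$. Lemma \ref{lem:inequality} and the choice of $\tau$ give
$$\red_\alpha\big((C^a_{P-Q})^\epsilon\big)\geq\red_\alpha\big((C^a_P)^\epsilon\big)+\Big(\red_\alpha(\tau)-\red_\alpha\big((C^b_{Q-P})^\delta\big)\Big)>0.$$
Hence $P-Q\neq\emptyset$, and the disjunction $\us_a''$ of $\us_a$ from $\ut_b$ is a vertex of $R_\alpha$.

Now delete from $R_\alpha$ the vertices $\us_a$ that cross $\ut_b$, one at a time, in order of non-decreasing cardinality of $\us_a[b]$. Consider the link of $\us_a$ just before it is deleted. By Lemma \ref{lem:disjunction} i), $\us_a''$ is never deleted and belongs to this link. By Lemma \ref{lem:disjunction} ii), every neighbor of $\us_a$ that crosses $\us_a''$ has already been deleted. As the link is a flag complex, it is a cone with apex $\us_a''$, so deleting $\us_a$ does not change the homotopy type. At the end only the vertices compatible with $\ut_b$ remain, and they span a cone with apex $\ut_b$.
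\end{proof}

\noindent{\sl Proof of Theorem A.}
Every partial conjugation $\sigma$ lies in some $H(\uua)$ by Lemma \ref{lem:join}, so $\St(\alpha)$ meets $\St(\sigma\alpha)$ for all $\alpha$. By Theorem \ref{teo:Laurence}, $\MM_\G$ is connected.

Suppose that some map $S^m\to\MM_\G$ with $m\geq1$ is not null-homotopic. By compactness, its image lies in $K_{\prec\alpha}\cup\St(\alpha)$ for some $\alpha$. Choose the map and $\alpha$ so that $\alpha$ is $\prec$-least. By Propositions \ref{prop:nerve} and \ref{prop:flag}, $\St(\alpha)\cap K_{\prec\alpha}$ is empty or contractible. If it is empty, the image lies in $K_{\prec\alpha}$, since it is connected and cannot lie in the cone $\St(\alpha)$. If it is contractible, $\St(\alpha)$ deformation retracts onto it, so the map is homotopic to one with image in $K_{\prec\alpha}$. In either case the resulting image lies in finitely many stars $\St(\beta)$ with $\beta\prec\alpha$, which contradicts the choice of $\alpha$.

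Thus all the homotopy groups of $\MM_\G$ vanish, and it is contractible by Whitehead's theorem. \qed

\end{document}
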